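# HARMONIC BRANCHING MOMENTS FROM A SINGLE DRIFT IDENTITY

Claude

*Autonomous unpublished manuscript*

We give a short proof of Piau's two-threshold theorem for nondecreasing continuous-time branching processes. The theorem says that the normalized mean inverse population started from $k$ individuals stays bounded exactly when $k>\mathfrak m_1$, and that its supremum lies between $1/(k-\mathfrak m_1)$ and $1/(k-\mathfrak m_2)$ when $k>\mathfrak m_2$. Both thresholds can be read from one algebraic identity for the drift of $1/(z-c)$. The proof covers time-dependent reproduction directly, and it needs no generating functions and no discrete approximation. One application of the Cauchy–Schwarz inequality gives the discrete-time bound, with a better constant.

**Introduction.** A population starts from $z_0=k\ge1$ individuals. At time $t$, each of them splits at rate $s(t)$, independently of the others, and is then replaced by $1+i$ individuals with probability $p(i,t)$, $i\ge0$. The function $s$ is locally integrable and the functions $p(i,\cdot)$ are measurable. The size $z_t$ of the population never decreases.

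Jensen's inequality gives $\mathbb E_k\{1/z_t\}\ge1/\mathbb E_k\{z_t\}$. Motivated by estimation problems for the polymerase chain reaction, Piau [6] determined when the two sides have the same order, and bounded their ratio explicitly. We recover these results by applying Kolmogorov's forward equation to the functions $z\mapsto1/(z-c)$. That equation is the only outside result on which our proof relies.

**1. Main results.** The notation is fixed in Sections 1.1 and 1.2, and the theorems are stated in Sections 1.3 and 1.4. Section 1.5 compares our argument with earlier ones and Section 1.6 is a guide to the proofs.

1.1. *Notation.* Let $L(t)$ be a random variable with law $p(\cdot,t)$. Throughout, $L(t)$ is square integrable and not identically zero.

DEFINITION 1.1. Set
$$
M(t):=\int_0^t s(u)\,\mathbb E\{L(u)\}\,du,\qquad h_k(t):=e^{M(t)}\,\mathbb E_k\{1/z_t\},\qquad h(k):=\sup_{t\ge0}h_k(t).
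$$

The normalization comes from the formula $\mathbb E_k\{z_t\}=ke^{M(t)}$.

DEFINITION 1.2. The two thresholds at time $t$ are
$$
\mathfrak m_1(t):=\mathbb E\{L(t)\mid L(t)\ne0\},\qquad \mathfrak m_2(t):=\mathbb E\{L(t)^2\}/\mathbb E\{L(t)\}.
$$

1.2. *Effective jumps.* Let $q(t):=s(t)\,\mathbb P\{L(t)\ne0\}$, and let $J(t)\ge1$ have the law of $L(t)$ given $L(t)\neq0$. At time $t$, the population leaves the state $z$ at rate $z\,q(t)$, by a jump distributed as $J(t)$. Moreover,
$$
\mathbb E\{J(t)\}=\mathfrak m_1(t),\qquad \mathbb E\{J(t)^2\}=\mathfrak m_1(t)\,\mathfrak m_2(t),\qquad M'(t)=q(t)\,\mathfrak m_1(t),
$$
and $1\le\mathfrak m_1(t)\le\mathfrak m_2(t)$. In continuous time we keep the standing assumption of [6], namely
$$
\int_0^\infty q(t)\,dt=\infty.\tag{$*$}
$$

1.3. *Results in continuous time.* The next three statements are Theorems 1, 2 and 3 of [6].

THEOREM 1 (Degenerate case). *If $L(t)$ is equal to a constant $i\ge1$, then $h(k)=\infty$ for $k\le i$ and $h(k)=1/(k-i)$ for $k>i$.*

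THEOREM 2 (Homogeneous case). *Suppose that the law of $L(t)$ does not depend on $t$, and call its thresholds $\mathfrak m_1$ and $\mathfrak m_2$.*

(a) *If $k\le\mathfrak m_1$, then $h(k)=\infty$.*

(b) *If $k>\mathfrak m_1$, then $1/(k-\mathfrak m_1)\le h(k)<\infty$. The lower bound is strict when $L(t)$ takes at least two nonzero values.*

(c) *If $k>\mathfrak m_2$, then in addition $h(k)\le1/(k-\mathfrak m_2)$.*

In [6], the condition for strictness appears in the proof rather than in the statement. Theorem 1 shows that it is necessary.

THEOREM 3 (General case). *Let $\mathfrak m_1^-$, $\mathfrak m_1^+$ and $\mathfrak m_2^+$ be finite positive constants such that $\mathfrak m_1^-\le\mathfrak m_1(t)\le\mathfrak m_1^+$ and $\mathfrak m_2(t)\le\mathfrak m_2^+$ at all times.*

(a) *If $k\le\mathfrak m_1^-$, then $h(k)=\infty$. If $k>\mathfrak m_1^-$, then $h(k)\ge1/(k-\mathfrak m_1^-)$.*

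(b) *If $k>\mathfrak m_1^+$, then $h(k)<\infty$. More precisely, for each integer $N\ge k$ with $N>\mathfrak m_2^+$,*
$$
h(k)\le\frac1{N-\mathfrak m_2^+}\prod_{j=k}^{N-1}\frac j{j-\mathfrak m_1^+}.
$$

(c) *If $k>\mathfrak m_2^+$, then $1/(k-\mathfrak m_1^-)\le h(k)\le1/(k-\mathfrak m_2^+)$.*

Theorem 3 contains Theorem 1, where $\mathfrak m_1=\mathfrak m_2=i$. It also contains Theorem 2, apart from the strict inequality. So we need only prove Theorem 3 and that inequality.

1.4. *Results in discrete time.* Let the variables $L_{n,i}$ be independent, with $L_{n,i}$ distributed as $L(n)$. Put $Z(0):=k$ and
$$
Z(n+1):=Z(n)+\sum_{i=1}^{Z(n)}L_{n,i},\qquad H(k):=\sup_{n\ge0}\ \mathbb E_k\{1/Z(n)\}\prod_{j=0}^{n-1}\bigl(1+\mathbb E\{L(j)\}\bigr).
$$

THEOREM 4. *If $\operatorname{Var}L(n)\le c\,\mathbb E\{L(n)\}$ for all $n$, then $H(k)\le1/(k-c)$ for all $k>c$.*

The ratio $\operatorname{Var}L(n)/\mathbb E\{L(n)\}$ equals $\mathfrak m_2(n)-\mathbb E\{L(n)\}$. Thus $c=\mathfrak m_2^+$ is admissible, which gives Theorem 4 of [6]. In the homogeneous case one can take the smaller value $c=\mathfrak m_2-\mathbb E\{L\}$.

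1.5. *Relation to previous work.* The only earlier proof of Theorems 2 and 3 that we know is Piau's. It approximates $(z_t)$ by Galton–Watson processes with a small time step, and compares their generating functions with a negative binomial family studied in [5]. A convexity argument then identifies the limiting comparison constant with $\mathfrak m_2$. The first threshold comes from estimates on the discrete approximations, and the lower bound from a recursion for $h$ and an iteration on rational functions. Here, Lemma 2.2 takes the place of the comparison theory, and one differential inequality gives both the lower bound and the divergence.

Several ingredients are Piau's. The functions $1/(z-c)$ appear in [5] and in Proposition 2.9 of [6]. In the homogeneous case, his recursion [6, Proposition 4.3] reads $Dh=0$ in the notation of Section 2. The step from $j+1$ down to $j$ at the cost of a factor $j/(j-\mathfrak m_1)$, and hence the homogeneous form of the bound in Theorem 3(b), come from Section 7 of [6]. For Bernoulli variables $L(n)$, the constant in Theorem 4 was found in [5]. We neither use nor reprove the results of [6] on the comparison constant and on random products.

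Bounding expectations through the drift of a test function is a standard method; see [3]. Mean–variance bounds on inverse moments, like the one in Section 5, are also classical; see [7]. For asymptotics of harmonic moments in discrete time, see [4] and, in a random environment, [2].

1.6. *Plan.* Section 2 contains the drift identity. Section 3 deduces the lower bounds from it, and Section 4 the upper bounds. Section 5, on discrete time, can be read on its own. Sections 2–4 work under the hypotheses of Theorem 3.

**2. The drift identity.**

2.1. *Results.* For a bounded function $f$ on $\{k,k+1,\dots\}$, define
$$
U_f(t):=e^{M(t)}\,\mathbb E_k\{f(z_t)\},\qquad D_tf(z):=z\,\mathbb E\{f(z+J(t))\}-(z-\mathfrak m_1(t))\,f(z).
$$

LEMMA 2.1. *If $f\ge0$ and $zf(z)$ is bounded, then $U_f$ is locally absolutely continuous and, for almost every $t$,*
$$
U_f'(t)=q(t)\,e^{M(t)}\,\mathbb E_k\{D_tf(z_t)\}.
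$$

For $0\le c<k$, let $f_c(z):=1/(z-c)$ and $U_c:=U_{f_c}$. Lemma 2.1 applies to $f_c$. Note that $U_c(0)=1/(k-c)$ and $U_0=h_k$.

LEMMA 2.2. *For $z>c\ge0$,*
$$
z(z-c)\,D_tf_c(z)=c\,(\mathfrak m_1(t)-c)+\mathbb E\{\theta\,(J(t)-c)^2\},\qquad\theta:=\frac{z-c}{z-c+J(t)}\in(0,1).\tag1
$$
*Consequently:*

(i) *If $c\le\mathfrak m_1(t)$, then $D_tf_c(z)\ge0$, with strict inequality unless $J(t)=c$ almost surely.*

(ii) *If $c\ge\mathfrak m_2(t)$, then $D_tf_c(z)\le0$.*

(iii) *One has $D_tf_0(z)\ge1/(z(z+1))$.*

2.2. *Proofs.*

PROOF OF LEMMA 2.1. The probabilities $P_j(t):=\mathbb P_k\{z_t=j\}$ satisfy the forward equations [1], which count the entries into and the exits from the state $j$:
$$
P_j(t)=P_j(0)+\int_0^tq(u)\Bigl(\sum_{k\le i<j}i\,P_i(u)\,\mathbb P\{J(u)=j-i\}-j\,P_j(u)\Bigr)du.
$$
Multiply by $f(j)$ and sum over $j$. If $zf(z)\le C$, then $if(j)\le C$ for $i\le j$. Hence the entry terms and the exit terms each sum to at most $C$, and Fubini's theorem gives
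$$
\mathbb E_k\{f(z_t)\}=f(k)+\int_0^tq(u)\sum_{i\ge k}P_i(u)\,i\,\bigl(\mathbb E\{f(i+J(u))\}-f(i)\bigr)\,du.
$$
Now apply the product rule, using $M'=q\,\mathfrak m_1$. □

PROOF OF LEMMA 2.2. We omit $t$. From the definition of $D$,
$$
(z-c)\,Df_c(z)=\mathbb E\Bigl\{\frac{z(z-c)}{z-c+J}-z+J\Bigr\}=\mathbb E\Bigl\{\frac{J(J-c)}{z-c+J}\Bigr\}.
$$
Multiplying by $z$ and substituting $zJ/(z-c+J)=c+\theta(J-c)$ gives (1).

Since $\theta>0$, (i) follows. Since $\theta<1$, the right side of (1) is at most
$$
c(\mathfrak m_1-c)+\mathbb E\{(J-c)^2\}=\mathfrak m_1(\mathfrak m_2-c),
$$
which gives (ii). For $c=0$, we have $\theta\ge z/(z+1)\cdot J^{-1}$, so $\theta J^2\ge z/(z+1)$. This gives (iii). □

**3. The first threshold.** By Lemma 2.2(i), $U_c$ is nondecreasing when $c\le\mathfrak m_1^-$. We show that $h_k$ catches up with it, because the gap $U_c-h_k$ forces $h_k$ to grow.

PROPOSITION 3.1. *If $0<c\le\mathfrak m_1^-$ and $c<k$, then $h(k)\ge U_c(t)$ for all $t\geq0$. In particular, $h(k)\ge1/(k-c)$.*

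PROOF. Put $K:=c(k+1)/(k-c)$. For $z\ge k$, Lemma 2.2(iii) gives
$$
f_c(z)-f_0(z)=\frac c{z(z-c)}\le\frac K{z(z+1)}\le K\,D_tf_0(z).
$$
By Lemma 2.1, almost everywhere,
$$
K\,h_k'\ge q\,(U_c-h_k).
$$
Suppose that $U_c(t_0)=h(k)+\varepsilon$ for some $t_0$ and some $\varepsilon>0$. Then $h(k)$ is finite. Since $U_c$ is nondecreasing, $Kh_k'\ge\varepsilon q$ almost everywhere on $[t_0,\infty)$. By $(*)$, $h_k$ is unbounded, a contradiction. □

PROOF OF THEOREM 3(a). If $k\le\mathfrak m_1^-$, let $c$ increase to $k$ in Proposition 3.1. If $k>\mathfrak m_1^-$, take $c=\mathfrak m_1^-$. □

PROOF OF THE STRICT INEQUALITY IN THEOREM 2(b). Take $c=\mathfrak m_1$. As $J(t)$ is not constant, $D_tf_c>0$ by Lemma 2.2(i). Choose $t$ with $\int_0^tq>0$. Proposition 3.1 and Lemma 2.1 give
$$
h(k)\ge U_c(t)>U_c(0)=1/(k-\mathfrak m_1).\qquad\square
$$

**4. The second threshold and the range below it.** In this section, $a:=\mathfrak m_1^+\ge1$ and $c:=\mathfrak m_2^+\ge1$.

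PROOF OF THEOREM 3(c). The lower bound is in part (a). By Lemma 2.2(ii), $U_c$ is nonincreasing. Hence $h_k(t)\le U_c(t)\le U_c(0)=1/(k-c)$. □

For part (b), we modify $f_c$ at finitely many points.

PROOF OF THEOREM 3(b). Define
$$
f(z):=\frac1{z-c}\quad(z\ge N),\qquad f(z):=\frac z{z-a}\,f(z+1)\quad(k\le z<N).
$$
Since $k>a$, the function $f$ is positive and decreasing, and $zf(z)$ is bounded. Also $f(z)\ge1/(z-1)$. This is clear for $z\ge N$, and it passes from $z+1$ to $z$ because $f(z+1)\geq1/z$ implies $f(z)\ge1/(z-a)$.

For $z\ge N$, Lemma 2.2(ii) gives $D_tf(z)=D_tf_c(z)\le0$. For $k\le z<N$, the bounds $J(t)\ge1$ and $\mathfrak m_1(t)\le a$ give
$$
D_tf(z)\le z\,f(z+1)-(z-a)\,f(z)=0.
$$
Thus $U_f$ is nonincreasing and $h_k(t)\le U_f(t)\le f(k)$, which is the stated bound. □

Theorems 1, 2 and 3 are now proved.

**5. Discrete time.**

PROOF OF THEOREM 4. Fix $n$ and an integer $z>c$. Let $\mu:=\mathbb E\{L(n)\}$, let $x:=z-c$, and let $S$ be a sum of $z$ independent copies of $L(n)$. Then $\mathbb E\{S\}=z\mu$ and
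$$
\mathbb E\{S(x+S)\}\le xz\mu+cz\mu+z^2\mu^2=z^2\mu(1+\mu).
$$
By the Cauchy–Schwarz inequality,
$$
\mathbb E\Bigl\{\frac S{x+S}\Bigr\}\ge\frac{\mathbb E\{S\}^2}{\mathbb E\{S(x+S)\}}\ge\frac\mu{1+\mu}.
$$
Subtracting from $1$ and dividing by $x$, we get
$$
(1+\mu)\,\mathbb E\Bigl\{\frac1{z+S-c}\Bigr\}\le\frac1{z-c}.
$$
Therefore $(Z(n)-c)^{-1}\prod_{j<n}(1+\mathbb E\{L(j)\})$ is a supermartingale that starts from $1/(k-c)$. Since $1/Z(n)\le1/(Z(n)-c)$, the theorem follows. □
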